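# A short explicit proof that products of three projections can diverge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every infinite-dimensional Hilbert space carries three orthogonal projections whose iterates, taken in a suitable order, diverge in norm. The projections and the order are given by closed formulas. The proof consists of one operator identity and one estimate. We also show that, for the same explicit triple, every nonzero vector has a divergent sequence of iterates.

## 1. Introduction

All projections are orthogonal. Scalars may be real or complex, and inner products are linear in the first variable. Given finitely many projections, an *orbit* of a vector $x$ is a sequence $(P_n\cdots P_1x)_{n\ge1}$ in which each $P_n$ is one of these projections.

### Known results

Amemiya and Ando [1] proved that every orbit converges weakly, and asked whether it converges in norm. It does for two projections (von Neumann [8]) and for periodic orders (Halperin [4]).

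Paszkiewicz gave a counterexample with five projections [9], and then one with three [10]. Kopecká and Müller [6] published a construction with three projections. Kopecká and Paszkiewicz [7] simplified it considerably. They also showed, non-constructively, that the triple can be chosen so that every nonzero vector has a divergent orbit. The proof in [7, §§1–2], which the exposition [3] follows, is the simplest earlier proof I know.

### What is new

We give a new proof of the main theorem of [10], including the special form of the product stated there. Indices start at 16 only to make the constants convenient.

**Theorem 1.** *In every infinite-dimensional Hilbert space there are projections $Q_1,Q_2,Q_3$ and a unit vector $x$ with the following property. For the positive integers $p_k,m_k$ given by (3) below, the sequence*
$$
x_{16}=x,\qquad x_{k+1}=\bigl(Q_3(Q_2Q_1Q_2)^{p_k}Q_3\bigr)^{m_k}x_k\qquad(k\ge16)
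$$
*does not converge in norm. In fact $x_{16},x_{32},x_{64},\dots$ lie within $2/5$ of the successive terms of an orthonormal sequence.*

Since $(x_k)_{k>16}$ is a subsequence of an orbit of $x$, that orbit diverges.

The proof in [7] uses three lemmas on perturbing words in projections and five construction lemmas. It proceeds as follows.

1. It builds finite chains of subspaces by induction, applying von Neumann's theorem at each stage.
2. By a second induction, it approximates each chain using two projections.
3. It glues infinitely many such pieces together, counting the occurrences of one projection to control the resulting perturbation.

None of these three stages occurs here. We define the projections once, on the whole space, so that $(Q_2Q_1Q_2)^p$, compressed to the range of $Q_3$, is *exactly*
$$
I-\sum_j c_j\bigl(1-2^{-p/p_j}\bigr)G_j ,
$$
where the $G_j$ are prescribed rank-one projections. The $j$-th coefficient is comparable to $\min(c_j,\ p\,c_j/p_j)$. At $p=p_k$ it is therefore negligible beside the $k$-th coefficient if either $c_j\ll c_k$ or $c_j/p_j\ll c_k/p_k$.

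The key point is to order the two sequences $(c_j)$ and $(c_j/p_j)$ *oppositely* on every pair of indices that can interact. A two-line formula achieves this. A suitable power of the compression then acts like $I-G_k$ on the relevant plane.

**Borrowed ideas.** Following quarter circles through an orthonormal sequence in small steps goes back to Hundal [5] and Paszkiewicz [9]. The shape of the product, the use of widely separated angles between $Q_1$ and $Q_2$, and the different treatment of even and odd quarter circles come from [9, 10]; see also [6, 7]. The isometry $J$ below is the standard Naimark dilation. The proof uses nothing deeper than the square root of a positive operator.

## 2. Proof of Theorem 1

It suffices to construct the example in one separable infinite-dimensional space $H$. Any infinite-dimensional Hilbert space contains a copy of $H$, and we may extend the projections by zero on its orthogonal complement.

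Throughout, $j,k\ge16$ and $n\ge4$ are integers. *Block $n$* is the set of $k$ with $2^n\le k<2^{n+1}$. Two distinct indices are *neighbours* if they lie in the same block or in consecutive blocks. Every neighbour of $k$ is less than $4k$, so $k$ has fewer than $4k$ neighbours.

### Step 1. The path

Let $K$ be a Hilbert space with orthonormal basis $(e_n)_{n\ge4}$, and let $W_n=\operatorname{span}(e_n,e_{n+1})$. For $k$ in block $n$, put $N=2^n$ and
$$
u_k=\cos\frac{\pi(k-N)}{2N}\;e_n+\sin\frac{\pi(k-N)}{2N}\;e_{n+1}.
$$
In particular $u_{2^n}=e_n$ for every $n$. The unit vectors $u_k$ and $u_{k+1}$ both lie in $W_n$, at angle $\theta_k=\pi/(2N)<\pi/k$. Hence
$$
u_k=\cos\theta_k\;u_{k+1}+\sin\theta_k\;g_k \tag{1}
$$
for a unit vector $g_k\in W_n$ orthogonal to $u_{k+1}$.

Let $G_k$ be the projection of $K$ onto the line spanned by $g_k$. If $j$ is neither $k$ nor a neighbour of $k$, then $G_j$ vanishes on $W_n$.

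### Step 2. The numbers

For $k$ in block $n$, again with $N=2^n$, put
$$
(a_k,b_k)=
\begin{cases}
(k,\ 40N-k)& \text{if } n \text{ is even},\\
(4k,\ 20N-k)& \text{if } n \text{ is odd}.
\end{cases}
$$
Then $k\le a_k<b_k$. The sequences $a$ and $b$ order each pair of neighbours oppositely. Within a block this is clear. Otherwise, let $k$ lie in the even block, starting at $N$, and $j$ in the odd block, starting at $M\in\{N/2,\,2N\}$. Then
$$
a_k<2N\le4M\le a_j,\qquad b_j\le19M\le38N<b_k .
$$
Consequently, for every $k$ and every neighbour $j$ of $k$,
$$
a_j>a_k\quad\text{or}\quad b_j>b_k. \tag{2}
$$

Define
$$
c_k=2^{-a_k^2},\qquad p_k=2^{\,b_k^2-a_k^2},\qquad m_k=k/c_k . \tag{3}
$$
Then $p_k$ and $m_k$ are positive integers, and $\sum_k c_k<1$. Integers $s>r\ge k$ satisfy $s^2-r^2>2k$. So (2) gives, for every neighbour $j$ of $k$,
$$
c_j\min\Bigl(1,\frac{p_k}{p_j}\Bigr)
=c_k\min\bigl(2^{\,a_k^2-a_j^2},\ 2^{\,b_k^2-b_j^2}\bigr)\le4^{-k}c_k. \tag{4}
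$$

### Step 3. The projections

Let $H=K\oplus L$, where $L$ has orthonormal basis $\{f_j,f_j':j\ge16\}$. Put $t_j=2^{-1/p_j}$. Let $Q_1$ and $Q_2$ be the projections with ranges
$$
\operatorname{ran}Q_1=K\oplus\overline{\operatorname{span}}\,\bigl\{\sqrt{t_j}\,f_j+\sqrt{1-t_j}\,f_j'\bigr\},
\qquad
\operatorname{ran}Q_2=K\oplus\overline{\operatorname{span}}\,\{f_j\}.
$$
Then $S=Q_2Q_1Q_2$ is the identity on $K$, while $Sf_j=t_jf_j$ and $Sf_j'=0$.

Since $\sum c_j<1$, the operator $I-\sum c_jG_j$ on $K$ is positive and invertible. Let $D$ be its positive square root, and define $J:K\to H$ by
$$
Jy=Dy+\sum_j\sqrt{c_j}\,\langle y,g_j\rangle f_j .
$$
This is an isometry, because $\|Jy\|^2=\langle D^2y,y\rangle+\sum c_j\langle G_jy,y\rangle=\|y\|^2$. Let $Q_3=JJ^*$, the projection onto $JK$.

The adjoint $J^*$ equals $D$ on $K$, and $J^*f_j=\sqrt{c_j}\,g_j$. For each integer $p\ge1$, the contraction $T(p)=J^*S^pJ$ on $K$ is therefore
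$$
T(p)=D^2+\sum_jc_jt_j^{\,p}G_j=I-\sum_jc_j\bigl(1-2^{-p/p_j}\bigr)G_j. \tag{5}
$$

Take $x=Ju_{16}$. Since $Q_3S^pQ_3J=JT(p)$, the sequence in the theorem is $x_k=Jy_k$, where
$$
y_{16}=u_{16},\qquad y_{k+1}=T(p_k)^{m_k}y_k .
$$

### Step 4. The estimate

Fix $k$ in block $n$, and write $T=T(p_k)$ and $m=m_k$. Consider the sum in (5) at $p=p_k$.

- The coefficient of $G_k$ is $c_k/2$.
- Each of the fewer than $4k$ neighbours of $k$ has coefficient at most $4^{-k}c_k$. This follows from (4) and the inequality $1-2^{-s}\le\min(1,s)$ for $s\ge0$.
- All other terms vanish on $W_n$.

The unit vectors $u_{k+1},g_k\in W_n$ satisfy $G_ku_{k+1}=0$ and $G_kg_k=g_k$. With $\eta=4k\,4^{-k}c_k$, we obtain
$$
\|Tu_{k+1}-u_{k+1}\|\le\eta,\qquad \|Tg_k-(1-c_k/2)g_k\|\le\eta .
$$

For $0\le\lambda\le1$ and $y\in K$ we have $\|T^my-\lambda^my\|\le m\|Ty-\lambda y\|$, because $T$ is a contraction and
$$
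T^m-\lambda^mI=\sum_{i=0}^{m-1}\lambda^{m-1-i}\,T^i(T-\lambda I).
$$
Also $m\eta=4k^24^{-k}$ and $(1-c_k/2)^m\le e^{-k/2}$. Hence
$$
\|T^mu_{k+1}-u_{k+1}\|\le4k^24^{-k},\qquad \|T^mg_k\|\le4k^24^{-k}+e^{-k/2}.
$$
Combining these bounds with (1) and $1-\cos\theta_k\le\theta_k^2/2<5/k^2$ gives
$$
\|T^mu_k-u_{k+1}\|\le\frac5{k^2}+8k^24^{-k}+e^{-k/2}\le\frac6{k^2}.
$$
The last inequality holds because $8k^44^{-k}+k^2e^{-k/2}$ is less than $0.1$ at $k=16$ and decreases afterwards.

Since $T^m$ is a contraction, it follows that $\|y_{k+1}-u_{k+1}\|\le\|y_k-u_k\|+6/k^2$. Thus, for every $k$,
$$
\|x_k-Ju_k\|=\|y_k-u_k\|\le\sum_{i\ge16}\frac6{i^2}<\frac6{15}=\frac25 .
$$
The vectors $Ju_{2^n}=Je_n$ are orthonormal. Any two of the vectors $x_{2^n}$ are therefore at distance greater than $\sqrt2-4/5>0$, so $(x_k)$ does not converge. ∎

**Remark.** Some non-monotonicity in Step 2 is unavoidable. Ando, Miyamoto and Ozawa [2] proved that $A_n\cdots A_1$ converges strongly whenever $A_1\ge A_2\ge\cdots$ are positive contractions. The positive contractions $T(p)$ decrease with $p$, so no nondecreasing sequence of exponents could give divergence.

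## 3. Every nonzero vector has a divergent orbit

This section is not needed for Theorem 1. It shows that the same triple gives an explicit form of the stronger result [7, Theorem 3.5]. The subspace $Z$ in the proof is taken from [7, Lemma 3.4].

**Theorem 2.** *For the projections $Q_1,Q_2,Q_3$ on $H=K\oplus L$ defined in Step 3, every nonzero vector of $H$ has an orbit that diverges in norm. In particular, the three ranges intersect only in $0$.*

**Proof.** Let $Z$ be the linear subspace of vectors all of whose orbits converge. It is closed, since products of projections are contractions. It is invariant under each $Q_i$, since an orbit of $Q_iz$ is a tail of an orbit of $z$. Hence $Z^\perp$ is invariant too, and the projection onto $Z$ commutes with each $Q_i$.

*Each $f_j$ lies in $Z$ or in $Z^\perp$.* The number $b_j^2-a_j^2$ strictly decreases within each block. If $n$ is odd and $M=2^n$, it lies in $(260M^2,345M^2]$ on block $n$, and in $(360M^2,380M^2]$ on block $n-1$. As $n$ ranges over the odd integers, all these intervals are disjoint. So the numbers $t_j\in(0,1)$ are distinct, and $f_j$ spans the $t_j$-eigenspace of $S$. The projection onto $Z$ commutes with $S$, so it maps $f_j$ to $f_j$ or to $0$.

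*All the $f_j$ lie in the same one of these two subspaces.* We have
$$
\langle Q_3f_j,f_k\rangle=\sqrt{c_jc_k}\,\langle g_j,g_k\rangle .
$$
So $f_j$ and $f_k$ lie in the same subspace whenever $\langle g_j,g_k\rangle\ne0$. For $k$ in block $n$ and $N=2^n$, equation (1) gives
$$
g_k=\sin\varphi\;e_n-\cos\varphi\;e_{n+1},\qquad \varphi=\frac{\pi(k+1-N)}{2N}\in(0,\pi/2].
$$
The last vector $g_k$ of block $n$ is $e_n$, and no vector of that block is orthogonal to it. The first vector of block $n$ is not orthogonal to $e_{n+1}$, the last vector of block $n+1$. These relations connect all the indices.

Let $Y\in\{Z,Z^\perp\}$ be the subspace containing every $f_j$. It contains $Q_1f_j=t_jf_j+\sqrt{t_j(1-t_j)}\,f_j'$, hence every $f_j'$, and so $L\subset Y$. It also contains $Q_3f_j=\sqrt{c_j}\,Jg_j$, hence every $Dg_j$. The $g_j$ include all the $e_n$, and $D$ is invertible, so $K\subset Y$. Thus $Y=H$.

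By Theorem 1, $Z\ne H$. Therefore $Z^\perp=H$, that is, $Z=\{0\}$. ∎

Every infinite-dimensional Hilbert space is an orthogonal sum of copies of $H$. Taking direct sums of the $Q_i$ extends Theorem 2 to all such spaces, since an orbit diverges as soon as one of its components does.
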